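\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathcal{R}}

\title{Rank-finiteness and the Frobenius property for integral fusion rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An integral fusion ring is $s$-Frobenius if each basic Frobenius--Perron dimension divides the $s$-th power of the global one.
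We prove that there are finitely many such rings in every rank if and only if $s\leq 1/2$.
For $s=1$, the exponent in Kaplansky's sixth conjecture, finiteness fails even for simple rings with cyclotomic characters and Burnside's vanishing property: we construct infinitely many of them in rank eight and in every rank at least $111$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let us first fix the vocabulary.
A \textit{fusion ring} of \textit{rank} $r$ is an associative ring $\R$ with a $\Z$-basis $\{X_1=\one,X_2,\dots,X_r\}$ and an involution $i\mapsto i^*$ of the indices such that
\[ X_iX_j=\sum_{k=1}^r N_{ijk}X_k,\qquad N_{ijk}\in\Z_{\geq0},\qquad N_{ij1}=\delta_{i^*j},\qquad N_{ijk}=N_{i^*kj}=N_{kj^*i}. \]
Isomorphisms are required to preserve the basis.
A \textit{character} is a unital ring homomorphism to $\C$.
Exactly one character of $\R$ is positive on the basis \cite[Proposition 3.3.6]{EGNO}, and it is denoted by $\FPdim$.
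Its values on the basis are the \textit{basic dimensions}, and the sum of their squares is the \textit{global dimension} $\FPdim(\R)$.
The ring $\R$ is called
\begin{itemize}
\item[--] \textit{integral} if its basic dimensions are integers;
\item[--] \textit{simple} if its only fusion subrings are $\Z\one$ and $\R$;
\item[--] \textit{perfect} if $\one$ is its only basis element of dimension $1$;
\item[--] \textit{Burnside} if multiplication by $X_i$ has determinant zero whenever $\FPdim(X_i)>1$, see \cite{BP}.
\end{itemize}
A commutative ring is \textit{cyclotomic} if all its characters take values in a cyclotomic field.

Write $v_p$ for the $p$-adic valuation, and let $s>0$ be a real number.
An integral fusion ring $\R$ is \textit{$s$-Frobenius} if
\[ v_p(\FPdim(X_i))\leq s\,v_p(\FPdim(\R))\qquad\text{for all $i$ and all primes $p$.} \]
For rational $s$, this says that $\FPdim(\R)^s/\FPdim(X_i)$ is an algebraic integer, which is the condition of \cite[Section 5]{ENO21}.
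The condition becomes stronger as $s$ decreases.

\subsection{Motivation for studying rank-finiteness}

Landau \cite{Lan} showed that the order of a finite group is bounded in terms of the rank of its character ring.
Etingof, Nikshych, and Ostrik extended this to integral fusion categories over $\C$ \cite[Proposition 8.38]{ENO05}, and the classification of their Grothendieck rings in small rank rests on that extension \cite{ABDP}.
Both proofs use the class equation, which comes from the group or the category and does not follow from the axioms of a fusion ring.
Indeed, Dong, Palcoux, and Plessis recently found infinitely many simple integral fusion rings of rank four \cite[Theorem 1.6]{DPP}.

The character ring of a finite group has three other classical properties: it is $1$-Frobenius, Burnside, and cyclotomic.
The first two are very restrictive for simple rings.
In rank four, no simple integral fusion ring has either of them \cite[Theorems 1.7 and 1.8]{DPP}.
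In higher ranks, simple integral $1$-Frobenius fusion rings have been enumerated by computer up to a bound on the global dimension.
This census, begun in \cite{LPW}, lists $505$ nonpointed rings of ranks five to twelve, see \cite{LPRV}.
An infinite family is known, obtained by Liu, Palcoux, and Ren \cite{LPR} by interpolating the character table of $\PSL(2,q)$, but its rank grows with $q$.

Could such a census ever be complete in a given rank?
More generally, does a divisibility condition on the dimensions imply Landau's theorem at the level of fusion rings?
It is known that the $\frac12$-Frobenius property does.
That property holds for integral modular categories, and it is the basis of their classification by rank \cite{BR,ABPP}.
We answer the general question for every exponent $s$.

\subsection{Main results}

Our first result shows that the three classical properties, even together with simplicity, do not bound the global dimension.

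\begin{theorem}\label{thm:simple}
Let $r=8$ or $r\geq111$.
There are infinitely many pairwise nonisomorphic simple integral fusion rings of rank $r$ that are commutative, $1$-Frobenius, Burnside, and cyclotomic.
\end{theorem}

The construction starts from the generic character table of $\PSL(2,q)$, as in \cite{LPR}.
That table is large because each of the two maximal tori contributes about $q/4$ characters.
In Section \ref{sec:tori}, we introduce rings of small rank that can play the role of a torus of large order.
Their structure constants are allowed to be negative.
In Section \ref{sec:gluing}, we glue two of these rings together.
The gluing adds a positive term to the structure constants, and under an explicit inequality the result is a simple fusion ring.
In Section \ref{sec:frobenius}, we obtain the $1$-Frobenius property by choosing the parameters on a conic.
In rank eight, the outcome is as follows.

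\begin{theorem}\label{thm:eight}
Put $(y_0,z_0)=(1,1)$ and $(y_{n+1},z_{n+1})=(160z_n-69y_n,\;371z_n-160y_n)$.
Let $n\geq1$ and $q=11y_nz_n$.
Then there is a fusion ring with all the properties listed in Theorem \ref{thm:simple} whose global dimension is $q(q^2-1)/2$ and whose basic dimensions are
\[ 1,\quad \frac{q-1}2,\quad \frac{q-1}2,\quad q,\quad (q-1)y_n,\quad (q+1)y_n,\quad (q-1)z_n,\quad (q+1)z_n. \]
\end{theorem}

\begin{example}
For $n=0$, the displayed numbers are the character degrees of $\PSL(2,11)$.
For $n=1$, we have $(y_1,z_1)=(91,211)$ and $q=211211$, and the basic dimensions are
\[ 1,\quad 105605,\quad 105605,\quad 211211,\quad 19220110,\quad 19220292,\quad 44565310,\quad 44565732. \]
The fusion rules are given by \eqref{eq:pair} and \eqref{eq:rules}, with $(c,\beta)=(1,-3305)$ for the first torus and $(c,\beta)=(2,2672)$ for the second.
The global dimension of this first member already exceeds $4\cdot10^{15}$.
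\end{example}

One may try to restore finiteness by lowering the exponent.
Our last result, proved in Section \ref{sec:threshold}, shows that this succeeds in all ranks only at the known value $1/2$.

\begin{theorem}\label{thm:threshold}
Let $s>0$ be a real number.
\begin{enumerate}
\item If $s<\frac12+2^{-r}$, then there are finitely many integral $s$-Frobenius fusion rings of rank $r$, up to isomorphism.
\item If $s>\frac12$, then for every sufficiently large $r$ there are infinitely many pairwise nonisomorphic perfect integral $s$-Frobenius fusion rings of rank $r$.
\end{enumerate}
In particular, integral $s$-Frobenius fusion rings are finite in number in every rank if and only if $s\leq\frac12$.
\end{theorem}

Part $(1)$ is a variant of Landau's argument.
The substance is in part $(2)$, which builds on Theorem \ref{thm:eight}.

\begin{remark}
These are theorems about fusion rings.
By \cite[Proposition 8.38]{ENO05}, all but finitely many of our rings of a given rank have no categorification over $\C$.
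We do not settle the question, recalled in \cite[Subsection 1.1]{DPP}, of categorifications that exist only in positive characteristic, nor whether integral fusion categories satisfy Landau's theorem there.
Theorem \ref{thm:simple} shows that the latter would not follow from the three classical properties alone.
We also leave open whether $8$ is the least possible rank in Theorem \ref{thm:simple}, and whether ``perfect'' can be replaced by ``simple'' in Theorem \ref{thm:threshold} when $s<1$.
The bound $111$ has not been optimized.
\end{remark}

\section{Tori}\label{sec:tori}

Let $c,a_1,\dots,a_m$ be positive integers, where $m\geq0$.
A \textit{torus} of \textit{weight} $c$ and \textit{type} $(a_1,\dots,a_m)$ is a commutative associative ring $T$ with a $\Z$-basis $\{\one,Y_1,\dots,Y_m\}$ satisfying the following two conditions.
\begin{itemize}
\item[--] One has $Y_iY_j=2c\,\delta_{ij}\one+\sum_k n_{ijk}Y_k$, where the integers $n_{ijk}$, of any sign, are symmetric in $i,j,k$.
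\item[--] The linear form $\varepsilon$ given by $\varepsilon(\one)=1$ and $\varepsilon(Y_i)=2a_i$ is multiplicative.
\end{itemize}
We denote by $\tau(x)$ the coefficient of $\one$ in $x\in T$, and we put
\[ \rho=c\one+\sum_i a_iY_i,\qquad |T|=\varepsilon(\rho)=c+2\sum_i a_i^2. \]
The integer $|T|$ is the \textit{order} of $T$.
We say that $T$ is \textit{lower-bounded} if $n_{ijk}\geq-2a_ia_ja_k$ for all $i,j,k$, and \textit{upper-bounded} if $n_{ijk}\leq2a_ia_ja_k$ for all $i,j,k$.

Applying $\varepsilon$ to $Y_jY_k$ gives $\sum_i a_in_{ijk}=2a_ja_k-c\,\delta_{jk}$, whence
\begin{equation}\label{eq:rho}
Y_j\rho=cY_j+2ca_j\one+\sum_k(2a_ja_k-c\,\delta_{jk})Y_k=2a_j\rho.
\end{equation}
In particular, $\Z\rho$ is an ideal of $T$.

\begin{example}\label{ex:cyclic}
Let $g$ generate a cyclic group of order $2m+1$.
In the group ring, $\one$ and the elements $Y_i=g^i+g^{-i}$ with $1\leq i\leq m$ span a torus of weight $1$, type $(1,\dots,1)$, and order $2m+1$.
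Indeed, $n_{ijk}=\tau(Y_iY_jY_k)/2$ is symmetric.
This torus is cyclotomic, and it is lower-bounded since $n_{ijk}\geq0$.
\end{example}

\begin{example}\label{ex:single}
If $a$ divides $c$, then the relation $Y_1^2=2c\one+(2a-c/a)Y_1$ defines a torus of weight $c$ and type $(a)$.
It is upper-bounded since $2a-c/a\leq2a^3$.
\end{example}

Every torus with $m\leq2$ is cyclotomic.
Indeed, it has at most three characters, one of which is the rational character $\varepsilon$.
So each character has at most two Galois conjugates, and takes values in $\Q$ or in a quadratic field.

\subsection{Tori with two generators}

The next lemma provides tori of rank three and arbitrarily large order.

\begin{lemma}\label{lem:pair}
Let $y$ and $z$ be coprime integers with $30\leq y<z\leq7y/3$, and let $1\leq c\leq y^3$ be an integer.
Then there exist both a lower-bounded torus and an upper-bounded torus of weight $c$ and type $(y,z)$.
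\end{lemma}

\begin{proof}
Given an integer $\beta$, define a symmetric tensor by
\begin{equation}\label{eq:pair}
n_{111}=2y-\frac{c+\beta z^2}{y},\qquad n_{112}=\beta z,\qquad n_{122}=(2-\beta)y,\qquad n_{222}=2z-\frac{c+(2-\beta)y^2}{z}.
\end{equation}
The form $\varepsilon$ is multiplicative, because
\[ 2y^2=c+yn_{111}+zn_{112},\qquad 2yz=yn_{112}+zn_{122},\qquad 2z^2=c+yn_{122}+zn_{222}. \]
Associativity amounts to the commutation of the multiplications by $Y_1$ and by $Y_2$.
Expanding gives $Y_1^2\,Y_2-Y_1(Y_1Y_2)=\Delta Y_2$ and $Y_2^2\,Y_1-Y_2(Y_1Y_2)=\Delta Y_1$, where
\[ \Delta=2c+n_{111}n_{122}+n_{112}n_{222}-n_{112}^2-n_{122}^2. \]
We have $\Delta=0$, since
\begin{align*}
n_{111}n_{122}+n_{112}n_{222}&=(2-\beta)(2y^2-c-\beta z^2)+\beta\bigl(2z^2-c-(2-\beta)y^2\bigr)\\
&=(2-\beta)^2y^2+\beta^2z^2-2c.
\end{align*}
Thus \eqref{eq:pair} defines a torus as soon as $y$ divides $c+\beta z^2$ and $z$ divides $c+(2-\beta)y^2$.
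As $y$ and $z$ are coprime, these two conditions describe a residue class of $\beta$ modulo $yz$.

Consider the interval $I=[-2y^2,\;2y^4/z^2-y]$.
Its length is at least
\[ 2y^2+\frac{18}{49}y^2-y=\frac73y^2+\Bigl(\frac5{147}y^2-y\Bigr)\geq\frac73y^2\geq yz, \]
because $y\geq30$.
So each of $I$ and $-I$ meets this residue class.

Suppose that $\beta\in I$.
Since $-2y^2\leq\beta\leq2z^2$, we have $n_{112}\geq-2y^2z$ and $n_{122}\geq-2yz^2$.
Next,
\[ c+\beta z^2\leq y^3+2y^4-yz^2\leq2y^4\qquad\text{and}\qquad c+(2-\beta)y^2\leq y^3+2y^2+2y^4\leq2(y+1)^4\leq2z^4. \]
Hence $n_{111}\geq-2y^3$ and $n_{222}\geq-2z^3$, and the torus is lower-bounded.

Suppose now that $\beta\in-I$.
Since $\beta\leq2y^2$ and $2-\beta\leq2y^4/z^2\leq2z^2$, we have $n_{112}\leq2y^2z$ and $n_{122}\leq2yz^2$.
Finally, using $z^4-y^4\geq z^2$,
\[ n_{111}\leq2y-\frac{\beta z^2}y\leq2y-z^2+2y^3\leq2y^3\qquad\text{and}\qquad n_{222}\leq2z+\frac{\beta y^2}z\leq\frac{2(z^2+y^4)}z\leq2z^3. \]
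So the torus is upper-bounded.
\end{proof}

\subsection{Concatenation}

Larger tori are obtained by a signed version of the near-integral extension of \cite{DS}.

\begin{lemma}\label{lem:concat}
Let $T$ be a torus of weight $c$ and type $(a_1,\dots,a_m)$, and let $T'$ be a torus of weight $|T|$ and type $(a'_1,\dots,a'_{m'})$.
Then there is a torus $T''$ of weight $c$ and type $(a_1,\dots,a_m,a'_1,\dots,a'_{m'})$.
If $T$ and $T'$ are both lower-bounded, both upper-bounded, or both cyclotomic, then so is $T''$.
\end{lemma}

\begin{proof}
Primes refer to $T'$.
Extend the multiplication of $T$ to a commutative multiplication on $T''=T\oplus\bigoplus_j\Z Y'_j$ by
\[ xY'_j=\varepsilon(x)Y'_j\quad(x\in T),\qquad Y'_jY'_k=2\delta_{jk}\rho+\sum_l n'_{jkl}Y'_l. \]
The coefficient of $\one$ in $Y'_jY'_k$ is $2c\,\delta_{jk}$.
The new structure constants are symmetric: they equal $2a_i\delta_{jk}$ on $(Y_i,Y'_j,Y'_k)$ and $0$ on $(Y_i,Y_j,Y'_k)$.
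They satisfy both bounds, since $0\leq2a_i\delta_{jk}\leq2a_ia'_ja'_k$.

Consider the linear map $T''\to(T/\Z\rho)\times T'$ sending $x\in T$ to $(x,\varepsilon(x)\one)$ and $Y'_j$ to $(0,Y'_j)$.
It is multiplicative because $\varepsilon(\rho)$ is the weight of $T'$, and injective because $\varepsilon(\rho)\neq0$.
Hence $T''$ is associative.
Composing the second component with $\varepsilon'$ gives the required multiplicative form.
Finally, the map becomes an isomorphism after tensoring with $\Q$, by comparison of dimensions.
So every character of $T''$ comes from a character of $T$ or of $T'$.
\end{proof}

\section{Gluing two tori}\label{sec:gluing}

Throughout this section, $T$ is a lower-bounded torus of weight $1$ and type $(a_1,\dots,a_m)$, and $T'$ is an upper-bounded torus of weight $2$ and type $(b_1,\dots,b_{m'})$.
Primes again refer to $T'$.
We assume that $\sum_i a_i^2=\sum_j b_j^2=h\geq1$, and we put
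\[ t=2h+1,\qquad q=4h+3,\qquad D=\frac{q(q^2-1)}2. \]
Then $|T|=t=(q-1)/2$ and $|T'|=t+1=(q+1)/2$, as for the two maximal tori of $\PSL(2,q)$.

\begin{proposition}\label{prop:gluing}
There is a commutative simple integral Burnside fusion ring $\R(T,T')$ of rank $4+m+m'$ and global dimension $D$, whose basic dimensions are
\[ 1,\quad q,\quad t,\quad t,\quad (q+1)a_i\ \ (1\leq i\leq m),\quad (q-1)b_j\ \ (1\leq j\leq m'). \]
It is cyclotomic if $T$ and $T'$ are.
It is $1$-Frobenius if and only if every $a_i$ divides $qt$ and every $b_j$ divides $q(t+1)$.
\end{proposition}

Let $\omega=(-1+\sqrt{-q})/2$.
In the commutative algebra $\widetilde{\mathcal A}=\C^4\times(T\otimes\C)\times(T'\otimes\C)$, we consider the family $\mathcal B$ of the following $4+m+m'$ elements.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
 & x_1&x_2&x_3&x_4&x_5&x_6\\ \hline
\one&1&1&1&1&\one&\one\\
S&q&0&0&-1&\one&-\one\\
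E&t&\omega&\overline\omega&1&0&-\one\\
E^*&t&\overline\omega&\omega&1&0&-\one\\
A_i&(q+1)a_i&a_i&a_i&0&Y_i&0\\
B_j&(q-1)b_j&-b_j&-b_j&0&0&-Y'_j
\end{array}
\]
Exchanging $x_2$ and $x_3$ is an automorphism $x\mapsto x^*$ of $\widetilde{\mathcal A}$, which swaps $E$ and $E^*$ and fixes the rest of $\mathcal B$.
It preserves the linear form $\lambda=\lambda_0+\lambda_1$, where
\[ \lambda_0(x)=\frac{x_4}4+\frac{\tau(x_5)}2+\frac{\tau'(x_6)}4,\qquad
\lambda_1(x)=\frac{x_1}D+\frac{x_2+x_3}q-\frac{\varepsilon(x_5)}{q-1}-\frac{\varepsilon'(x_6)}{q+1}. \]

\begin{lemma}\label{lem:rules}
For $X,Y\in\mathcal B$, we have $\lambda(XY^*)=1$ if $X=Y$ and $\lambda(XY^*)=0$ otherwise.
Up to applying $*$, the values of $\lambda$ on the products of three elements of $\mathcal B\setminus\{\one\}$ are
\begin{equation}\label{eq:rules}
\begin{gathered}
\lambda(S^3)=2,\qquad \lambda(S^2E)=\lambda(E^3)=1,\qquad \lambda(SE^2)=\lambda(SEE^*)=\lambda(E^2E^*)=0,\\
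\lambda(S^2A_i)=2a_i,\qquad \lambda(SEA_i)=\lambda(EE^*A_i)=a_i,\qquad \lambda(E^2A_i)=0,\\
\lambda(S^2B_i)=2b_i,\qquad \lambda(SEB_i)=\lambda(E^2B_i)=b_i,\qquad \lambda(EE^*B_i)=0,\\
\lambda(SA_iA_j)=2a_ia_j+\delta_{ij},\qquad \lambda(SA_iB_j)=2a_ib_j,\qquad \lambda(SB_iB_j)=2b_ib_j-\delta_{ij},\\
\lambda(EA_iA_j)=a_ia_j,\qquad \lambda(EA_iB_j)=a_ib_j,\qquad \lambda(EB_iB_j)=b_ib_j-\delta_{ij},\\
\lambda(A_iA_jB_k)=2a_ia_jb_k,\qquad \lambda(A_iB_jB_k)=2a_ib_jb_k,\\
\lambda(A_iA_jA_k)=2a_ia_ja_k+n_{ijk},\qquad \lambda(B_iB_jB_k)=2b_ib_jb_k-n'_{ijk}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
We first compute $\lambda_1$.
It factors as $\mu\circ\pi$, where $\pi\colon\widetilde{\mathcal A}\to\C^5$ is the algebra homomorphism $x\mapsto(x_1,x_2,x_3,\varepsilon(x_5),\varepsilon'(x_6))$ and $\mu$ is the linear form with coefficients
\[ \frac2{q(q^2-1)},\quad\frac1q,\quad\frac1q,\quad-\frac1{q-1},\quad-\frac1{q+1}. \]
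Put $\mathbf u=(q,0,0,1,-1)$ and $\mathbf v=(0,\sqrt{-q},-\sqrt{-q},0,0)$.
Then $\mathbf u\mathbf v=0$, and
\[ \mu(\one)=\mu(\mathbf u)=\mu(\mathbf u^2)=\mu(\mathbf v)=\mu(\mathbf v^3)=0,\qquad \mu(\mathbf u^3)=2,\qquad\mu(\mathbf v^2)=-2. \]
For $X\in\mathcal B$, we have $\pi(X)=\alpha_X\one+\sigma_X\mathbf u+\gamma_X\mathbf v$ with the following coefficients.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
X&\one&S&E&E^*&A_i&B_j\\ \hline
\alpha_X&1&0&-1/2&-1/2&a_i&-b_j\\
\sigma_X&0&1&1/2&1/2&a_i&b_j\\
\gamma_X&0&0&1/2&-1/2&0&0
\end{array}
\]
Therefore, for all $X,Y,Z\in\mathcal B$,
\begin{equation}\label{eq:cubic}
\lambda_1(XYZ)=2\sigma_X\sigma_Y\sigma_Z-2(\alpha_X\gamma_Y\gamma_Z+\gamma_X\alpha_Y\gamma_Z+\gamma_X\gamma_Y\alpha_Z).
\end{equation}
In particular, $\lambda_1(XY)=-2\gamma_X\gamma_Y$.

We turn to $\lambda_0$, which does not distinguish $E$ from $E^*$.
The weights of $T$ and $T'$ give
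\[ \tau(Y_iY_j)=2\delta_{ij},\qquad\tau(Y_iY_jY_k)=2n_{ijk},\qquad\tau'(Y'_iY'_j)=4\delta_{ij},\qquad\tau'(Y'_iY'_jY'_k)=4n'_{ijk}. \]
Up to replacing a factor $E$ by $E^*$, the nonzero values of $\lambda_0$ on products of two elements of $\mathcal B$ are thus
\[ \lambda_0(\one)=\lambda_0(S^2)=\lambda_0(A_i^2)=\lambda_0(B_j^2)=1,\qquad\lambda_0(E^2)=\tfrac12. \]
Adding $\lambda_1$ yields the first assertion.
Likewise, $\lambda_0$ vanishes on the products of three elements of $\mathcal B\setminus\{\one\}$, except for
\begin{gather*}
\lambda_0(SE^2)=-\tfrac12,\qquad\lambda_0(SA_i^2)=1,\qquad\lambda_0(SB_j^2)=\lambda_0(EB_j^2)=-1,\\
\lambda_0(A_iA_jA_k)=n_{ijk},\qquad\lambda_0(B_iB_jB_k)=-n'_{ijk}.
\end{gather*}
Adding \eqref{eq:cubic} yields \eqref{eq:rules}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gluing}]
By \eqref{eq:rho}, the elements $\rho$ and $\rho'$ of the last two factors span an ideal of $\widetilde{\mathcal A}$.
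The form $\lambda$ vanishes on this ideal, since
\[ \lambda(\rho)=\frac12-\frac t{q-1}=0\qquad\text{and}\qquad\lambda(\rho')=\frac24-\frac{t+1}{q+1}=0. \]
So $\lambda$ descends to the quotient algebra $\mathcal A$, which has dimension $4+m+m'$.
By Lemma \ref{lem:rules}, the image of $\mathcal B$ in $\mathcal A$ is linearly independent.
It is therefore a basis, and in $\mathcal A$ we have
\[ XY=\sum_{Z\in\mathcal B}\lambda(XYZ^*)\,Z\qquad(X,Y\in\mathcal B). \]
These coefficients are nonnegative integers by Lemma \ref{lem:rules}.
For the last line of \eqref{eq:rules}, this is exactly the hypothesis that $T$ is lower-bounded and $T'$ is upper-bounded.
The coefficient of $\one$ is as required by the same lemma, and the reciprocity relations follow from the commutativity of $\mathcal A$ and the invariance of $\lambda$ under $*$.
Hence the $\Z$-span $\R(T,T')$ of $\mathcal B$ in $\mathcal A$ is a commutative fusion ring.

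The coordinate $x_1$ is a character that is positive on $\mathcal B$, so it equals $\FPdim$.
The global dimension is
\[ 1+q^2+2t^2+h\bigl((q+1)^2+(q-1)^2\bigr)=t(q^2+1+2t)=tq(q+1)=D. \]
As $D=(q+1)\,qt=(q-1)\,q(t+1)$, the criterion for the $1$-Frobenius property follows.

By \eqref{eq:rules}, the products $E^2$ and $(E^*)^2$ contain $B_1$, the products $A_i^2$ and $B_j^2$ contain $S$, and $S^2$ contains every basis element.
So the ring is simple.

The algebra $\mathcal A$ is the product of four copies of $\C$ and of quotients of $T\otimes\C$ and $T'\otimes\C$.
These quotients are nonzero since $m,m'\geq1$.
Each element of $\mathcal B\setminus\{\one\}$ vanishes in one of the six factors, so the ring is Burnside.
Each character factors through one of them, which proves the assertion on cyclotomicity.
\end{proof}

\section{The \texorpdfstring{$1$}{1}-Frobenius case}\label{sec:frobenius}

If both tori have type $(y,z)$, then $q=4y^2+4z^2+3$, and the glued ring is $1$-Frobenius as soon as $yz$ divides $q$.
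Lemma \ref{lem:pair} only allows a small ratio $z/y$, so the quotient $q/(yz)$ has to be small.
The value $11$ is just small enough.

\subsection{Two conics}

For $k\in\{9,11\}$, put $F_k(y,z)=kyz-4y^2-4z^2$.
Define
\[ \phi_9(y,z)=(64z-39y,\;105z-64y)\qquad\text{and}\qquad\phi_{11}(y,z)=(160z-69y,\;371z-160y). \]

\begin{lemma}\label{lem:conic}
Let $k\in\{9,11\}$, and let $y_0\leq z_0$ be coprime positive integers with $F_k(y_0,z_0)>0$.
Put $(y_n,z_n)=\phi_k^n(y_0,z_0)$.
Then, for all $n\geq1$, the integers $y_n$ and $z_n$ are coprime, and
\[ F_k(y_n,z_n)=F_k(y_0,z_0),\qquad y_{n-1}<y_n<z_n<\frac73y_n. \]
\end{lemma}

\begin{proof}
The linear map $\phi_k$ has determinant $1$, so it preserves coprimality.
Expanding shows that $F_k\circ\phi_k=F_k$; these maps are the usual automorphs attached to $66^2-17\cdot16^2=4$ and $302^2-57\cdot40^2=4$.
If $0<y\leq z$, the formulas show that $(y',z')=\phi_k(y,z)$ satisfies $y<y'<z'$.
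Finally, $F_k(y_n,z_n)>0$ gives
\[ \frac{z_n}{y_n}+\frac{y_n}{z_n}<\frac k4\leq\frac{11}4<\frac73+\frac37, \]
and $x\mapsto x+1/x$ is increasing for $x\geq1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:eight}}

We have $F_{11}(1,1)=3$ and $y_1=91$.
Let $n\geq1$ and $(y,z)=(y_n,z_n)$.
By Lemmas \ref{lem:conic} and \ref{lem:pair}, there are a lower-bounded torus $T$ of weight $1$ and an upper-bounded torus $T'$ of weight $2$, both of type $(y,z)$.
They are cyclotomic.
In the notation of Section \ref{sec:gluing},
\[ q=4(y^2+z^2)+3=11yz. \]
So $y$ and $z$ divide $q$, and Proposition \ref{prop:gluing} gives all the assertions. \qed

\subsection{Proof of Theorem \ref{thm:simple}}

The case $r=8$ follows from Theorem \ref{thm:eight}, since the global dimension there tends to infinity with $n$.

Let $r\geq111$.
Let $l$ be the least positive integer such that $e=2l^2-2-r$ is at least $16$.
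Then $l\geq9$, and $e\leq4l+13$ by minimality.
Write $e=3u+8v$ with $u\geq0$ and $v\in\{0,1,2\}$, and put $h_0=l^2-5$.
Since $l\geq9$,
\begin{equation}\label{eq:room}
4u+9v\leq\frac43e\leq\frac{16l+52}3\leq l^2-7=h_0-2.
\end{equation}

We first build two tori that depend only on $r$.
Let $T_0$ be the torus of Example \ref{ex:cyclic} with $m=h_0$.
To obtain $T'_0$, start from the torus $\Z\one$ of weight $2$, and use Example \ref{ex:single} and Lemma \ref{lem:concat} to append the following entries to its type, in this order:
\[ 1,\ 1,\ \underbrace{3,\dots,3}_{v},\ \underbrace{2,\dots,2}_{u},\ \underbrace{1,\dots,1}_{h_0-2-4u-9v}. \]
The length of the last block is nonnegative by \eqref{eq:room}.
An entry $a$ can be appended when it divides the current order, and it increases the order by $2a^2$.
The order is always even.
It equals $6$ after the first two entries, and it stays divisible by $3$ while the entries $3$ are appended.
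So every step is allowed.
The torus $T'_0$ is upper-bounded and cyclotomic.
Its type has $h_0-e$ entries, and the sum of their squares is $h_0$.

Next, $F_9(2l-1,2l+1)=4l^2-17=4h_0+3$.
Lemma \ref{lem:conic} provides coprime pairs $(y,z)$, with $y$ arbitrarily large, such that $y<z<7y/3$ and $F_9(y,z)=4h_0+3$.
Assume that $y\geq30$ and $y^3\geq2h_0+2$.
By Lemmas \ref{lem:pair} and \ref{lem:concat}, we can append $(y,z)$ to the types of $T_0$ and $T'_0$ so as to get a lower-bounded torus $T$ and an upper-bounded torus $T'$, both cyclotomic.

Proposition \ref{prop:gluing} applies with $h=h_0+y^2+z^2$, and then $q=4h+3=9yz$.
The entries $1$, $3$, $y$, and $z$ divide $q$, and the entry $2$, which occurs only in $T'$, divides $t+1$.
So $\R(T,T')$ is $1$-Frobenius.
Its rank is
\[ 4+(h_0+2)+(h_0-e+2)=2l^2-2-e=r, \]
and its global dimension tends to infinity with $y$. \qed

\section{The threshold \texorpdfstring{$s=1/2$}{s=1/2}}\label{sec:threshold}

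\subsection{Proof of Theorem \ref{thm:threshold} (1)}

We adapt the Egyptian fraction argument of \cite{Lan,BR}.
Increasing $s$ weakens the hypothesis on the ring, so we may assume that $s\geq1/2$.
Let $\R$ be an integral $s$-Frobenius fusion ring with basic dimensions $d_1\geq\dots\geq d_r=1$ and global dimension $D$.
Write $d_i^2/D=u_i/w_i$ in lowest terms.
For every prime $p$,
\[ v_p(u_i)=\max\{0,\,2v_p(d_i)-v_p(D)\}\leq(2s-1)v_p(D), \]
and so $u_i\leq U$, where $U=D^{2s-1}$.

The number $1-\sum_{j<i}u_j/w_j=\sum_{j\geq i}u_j/w_j$ is positive, its denominator divides $w_1\cdots w_{i-1}$, and it is at most $ru_i/w_i$.
Hence $w_i\leq rUw_1\cdots w_{i-1}$, and induction gives $w_i\leq(rU)^{2^{i-1}}$.
As $w_r=D$, we obtain
\[ D^{\,1-(2s-1)2^{r-1}}\leq r^{2^{r-1}}. \]
The exponent on the left is positive, so $D$ is bounded.
A structure constant is at most a product of two basic dimensions, hence at most $D$, and finiteness follows. \qed

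\subsection{Multiplying the global dimension by a square}

Our plan for part $(2)$ is to multiply the global dimension many times by the square of an integer, while the basic dimensions gain only the first power of that integer.
The number of new basis elements must not depend on the integer.

We use the near-integral extension of \cite{DS}, see also \cite[Subsection 2.4]{ABDP}.
Let $\R$ be a commutative integral fusion ring of global dimension $N$, and let $d$ be a positive divisor of $N$ with $d^2\geq N$.
Put $R=\sum_i\FPdim(X_i)X_i$.
Then the rules
\[ X_iW=WX_i=\FPdim(X_i)W,\qquad W^2=R+(d-N/d)W,\qquad W^*=W \]
make $\R\oplus\Z W$ a commutative integral fusion ring with $\FPdim(W)=d$.
Associativity follows from the identity $X_iR=\FPdim(X_i)R$.

A list $(w_1,\dots,w_m)$ of positive rational numbers is called \textit{steep} if $w_i^2\geq1+\sum_{j<i}w_j^2$ for all $i$.
By induction, this holds when $w_1\geq1$ and $w_{i+1}^2\geq2w_i^2$ for all $i<m$.

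\begin{lemma}\label{lem:chain}
Let $\R$ be a commutative perfect integral fusion ring of global dimension $g^2$, where $g>1$ is an integer.
Let $(w_1,\dots,w_m)$ be steep, and let $L$ be a positive integer such that every $Lw_i$ is an integer and every $L^2w_i$ divides $g$.
Then $\R$ is a fusion subring of a commutative perfect integral fusion ring with $m$ more basis elements, of dimensions $gw_1,\dots,gw_m$.
\end{lemma}

\begin{proof}
Write $g=Lg'$, so that each $Lw_i$ divides $g'$.
We adjoin the new elements one at a time.
Before the $i$-th step, the global dimension is
\[ N=g'^2\Bigl(L^2+\sum_{j<i}(Lw_j)^2\Bigr). \]
The integer $d=gw_i=g'\cdot Lw_i$ divides $g'^2$, and hence $N$.
Steepness gives $d^2\geq N$, so the near-integral extension exists.
It is perfect because $d>1$.
\end{proof}

\begin{lemma}\label{lem:squares}
Let $\kappa$ be a positive rational number.
There are positive integers $L$ and $M$ with the following property.
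For all integers $y$ and $z$ with $2y<z<7y/3$ and $y$ sufficiently large, there is a steep list $(w_1,\dots,w_{12})$ such that
\[ 1+\sum_{i=1}^{12}w_i^2=\bigl(1+\kappa(y^2+z^2)\bigr)^2, \]
every $Lw_i$ is an integer, and every $L^2w_i$ divides $My^2z^2$.
\end{lemma}

\begin{proof}
The sphere $c_1^2+c_2^2+c_3^2+c_4^2=2\kappa$ has a rational point by Lagrange's four-square theorem.
Stereographic projection from that point shows that its rational points are dense.
We may therefore choose a rational point with $c_1>0$ and $c_{i+1}>4c_i$ for $i=1,2,3$.
Consider the list
\[ c_1y,\ \ c_1z,\ \ c_2y,\ \ c_2z,\ \ c_3y,\ \ c_3z,\ \ c_4y,\ \ c_4z,\ \ \frac\kappa5yz,\ \ \kappa y^2,\ \ \frac{7\kappa}5yz,\ \ \kappa z^2. \]
Since $(1/5)^2+(7/5)^2=2$, the sum of the squares of its terms is $2\kappa(y^2+z^2)+\kappa^2(y^2+z^2)^2$, as required.

Put $\theta=z^2/y^2$, so that $4<\theta<49/9$.
Each ratio $w_{i+1}^2/w_i^2$ is at least one of the numbers
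\[ \theta,\qquad\frac{16}\theta,\qquad\Bigl(\frac{\kappa y}{5c_4}\Bigr)^2,\qquad\frac{25}\theta,\qquad\frac{49\theta}{25},\qquad\frac{25\theta}{49}. \]
For large $y$, all of them exceed $2$ and $w_1\geq1$, so the list is steep.
Finally, each $w_i$ is a rational constant $f_i$, depending only on $\kappa$, times a divisor of $y^2z^2$.
Take for $L$ a common denominator of the $f_i$, and for $M$ a common multiple of the integers $L^2f_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:threshold} (2)}

We first choose some constants that depend only on $s$.
Fix an integer $k\geq1/(2s-1)$.
Let $M$ be a common multiple of $24$ and of the three integers $M$ given by Lemma \ref{lem:squares} for $\kappa=2$, $1$, and $4/3$.
Choose an alternating group $\Gamma$ of degree at least five whose order $\gamma$ is divisible by $3(1296M)^k$.

Let $\mathcal D$ be the Grothendieck ring of the Drinfeld double of $\Gamma$ over $\C$.
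It is a commutative fusion ring of global dimension $\gamma^2$.
Its basis is indexed by the pairs formed by a conjugacy class $C$ and an irreducible character $\chi$ of the centralizer of an element of $C$, and the corresponding basic dimension is $|C|\chi(1)$, see \cite[Example 8.5.4]{EGNO}.
So all basic dimensions of $\mathcal D$ divide $\gamma$, and $\mathcal D$ is perfect because $\Gamma$ is a nonabelian simple group.

Now let $n$ be large and $(y,z)=(y_n,z_n)$.
Let $\R$ be the ring of Theorem \ref{thm:eight}, with $h=y^2+z^2$ and with $t$, $q$, and $D$ as in Section \ref{sec:gluing}.
We have $y<z<7y/3$, and $z>2y$ because $z/y+y/z=11/4-3/(4yz)>5/2$.
The three values of $1+\kappa h$ are
\[ 1+2h=t,\qquad1+h=\frac{t+1}2,\qquad1+\frac43h=\frac q3. \]
Their product is the integer $P=t(t+1)(2t+1)/6=D/12$.

We start from the perfect integral fusion ring $\mathcal D\otimes\R^{\otimes4}$.
Its global dimension is $g_0^2$, where $g_0=\gamma D^2$, and its basic dimensions divide $D^2g_0$.
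As $yz$ divides $D$, the integer $My^2z^2$ divides $g_0$.
So Lemma \ref{lem:chain} applies to each of the three lists of Lemma \ref{lem:squares} whenever the global dimension is $g^2$ with $g$ a multiple of $g_0$.
Using them in the order $\kappa=2,1,4/3$ changes $g$ as follows:
\[ g\;\longmapsto\;gt\;\longmapsto\;g\,\frac{t(t+1)}2\;\longmapsto\;gP. \]
These numbers are multiples of $g$ and divide $3gP$.
We perform this cycle $2k$ times.
The resulting ring has global dimension $g_1^2$, where $g_1=g_0P^{2k}$.
Its rank $r_0=8^4\operatorname{rank}(\mathcal D)+72k$ does not depend on $n$.

Let $r\geq r_0$, and write $r-r_0=2i+\eta$ with $\eta\in\{0,1\}$.
Apply Lemma \ref{lem:chain} $i$ times with the steep list $(4,8)$ and $L=1$; each application multiplies $g$ by $9$.
If $\eta=1$, apply it once more with the list $(4/3)$ and $L=3$, which multiplies $g$ by $5/3$.
These steps are allowed because $24$ divides $g_1$.
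We end with a perfect integral fusion ring $\R'$ of rank $r$ and global dimension $G^2$, where $G=9^ig_1(5/3)^\eta$.

It remains to check that $\R'$ is $s$-Frobenius.
Every value of $g$ to which Lemma \ref{lem:chain} was applied divides $3\cdot9^ig_1$, and hence $9G$.
Each basic dimension created from it divides $g\cdot My^2z^2$.
Together with the bound for the starting ring, this shows that every basic dimension $d$ of $\R'$ divides $QG$, where
\[ Q=9MD^2=1296MP^2. \]
By the choice of $\gamma$, the integer $3Q^k$ divides $g_1=\gamma D^2P^{2k}$, which divides $3G$.
So $Q^k$ divides $G$, and for every prime $p$,
\[ v_p(d)\leq v_p(G)+v_p(Q)\leq\Bigl(1+\frac1k\Bigr)v_p(G)\leq2s\,v_p(G)=s\,v_p(\FPdim(\R')). \]
Since $G$ tends to infinity with $n$, we obtain infinitely many isomorphism classes of rank $r$. \qed

\end{document}
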